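\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\LIM}{LIM}
\newcommand{\R}{\mathbb R}
\newcommand{\RS}{\mathrm{RS}}
\title{Ray--Singer torsion and Euler structures by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burghelea showed that an Euler structure turns the Ray--Singer metric into a topological invariant, equal to the Farber--Turaev torsion when the Euler characteristic vanishes. His proof rests on two theorems of Bismut and Zhang. We give a short proof which uses neither of them, nor the Cheeger--M\"uller theorem. The only analysis needed is the short time behavior of heat kernels in the absence of boundary.
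\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All vector spaces are real. We identify a scalar product on a line with its norm, and a positive factor multiplies the norm.

Let $(M,m_0)$ be a closed connected pointed manifold of dimension $n\ge1$, let $\rho:\pi_1(M,m_0)\to GL(V)$ be a finite dimensional representation, and let $F$ be its flat bundle. Put
$$\det H(M;\rho)=\bigotimes_{q=0}^n\big(\det H^q(M;F)\big)^{(-1)^q}.$$
A Riemannian metric $g$ and a Hermitian structure $\mu$ on $F$ determine:

(a) the norm $\mathbb T_{met}$ on this line given by the $L^2$ product of harmonic forms;

(b) the Ray--Singer torsion, $\log T_{an}=\frac12\sum_q(-1)^{q+1}q\log\det'\Delta_q$.

\noindent The Ray--Singer metric is $\|\cdot\|_{\RS}=T_{an}^{-1}\,\mathbb T_{met}$. Suppose that $\mu$ is parallel near $m_0$, with value $\mu_0$ there. Burghelea \cite{B} attaches to an Euler structure $A\in E(M,m_0)$ a number $I(M,\rho,A,g,\mu)$, recalled in Section 1, and proves the following.

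\begin{main}\leavevmode

\textup{(1)} For odd $n$, the number $I(M,\rho,A,g,\mu)$ depends on neither $g$ nor $\mu$.

\textup{(2)} It vanishes whenever $\mu$ induces a parallel structure on $\det F$.

\textup{(3)} The scalar product
$$e^{I(M,\rho,A,g,\mu)}\;T_{an}^{-1}\;\mathbb T_{met}\otimes(\det\mu_0)^{-\chi(M)}$$
on $\det H(M;\rho)\otimes(\det V)^{-\chi(M)}$ depends on neither $g$ nor $\mu$.

\textup{(4)} If $\chi(M)=0$, this scalar product is the Farber--Turaev torsion of $A$, computed from any smooth triangulation.
\end{main}

In \cite{B}, part (3) is deduced from the anomaly formula of Bismut and Zhang \cite{BZ}, and part (4) from their extension of the Cheeger--M\"uller theorem \cite{C,M1,M2}. That extension is proved by Witten deformation \cite{BZ,BZ2}. Braverman's short proof \cite{Br} covers odd $n$ and unimodular $\rho$. It needs the asymptotics of the small eigenvalues of the Witten Laplacian and of determinants with parameter. The short argument of \cite{BV} starts from the Cheeger--M\"uller theorem and reaches the components of the representation variety which contain a unitary representation. The gluing method of Vishik \cite{V}, simplified by Lesch \cite{L}, passes through boundary value problems.

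The proof below treats all $n$ and $\rho$, with no Witten deformation, boundary condition or degenerating metric. In this note:

(i) We prove (3) by varying $\mu$ first. Afterwards $g$ need only be varied on a ball where $\mu$ is parallel, and there the anomaly vanishes by Hodge duality.

(ii) We show that the discrepancy $R$ between the two sides of (4) satisfies
$$2R(M_1\cup M_2)=R(DM_1)+R(DM_2),$$
where $D$ denotes the double. The two doubles are deformed into two copies of $M_1\cup M_2$ by rotating the gluing. The derivative of $R$ involves only the heat kernel between different sheets, and so is zero.

(iii) We deduce $R=0$ from this identity by elementary topology.

Several ideas are borrowed. Comparing the torsions by doubles and surgery is due to Cheeger and M\"uller, and the bookkeeping in (iii) is that of cut and paste invariants \cite{KKNO}. Moving transmission conditions are Vishik's, and their trivialization by a cutoff function is as in \cite{L}. Bunke \cite{Bu} rotates two collars in his work on the $\eta$-invariant. Proposition 2.1 is the computation of Ray and Singer \cite{RS}; see also \cite[\S2]{L}. Lemma 2.2(a) is Gilkey's counting argument \cite{G}, applied to line bundles in \cite{AG}. What we have not found elsewhere is the localization in (i), the proof of (ii) by a simplicial homotopy, and its use for nonunimodular bundles.

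We take for granted the standard heat expansion, Patodi's local Gauss--Bonnet theorem, the simplicial de Rham theorem, and the topological facts recalled in Section 1.

\section{Euler structures and the invariant $I$}

In Sections 1--3 the manifold may be disconnected, except when Euler structures are mentioned. Vector fields are continuous and piecewise smooth. A dot denotes the derivative at $s=0$.

Let $e(g)$ be the Euler form, which is zero for odd $n$, and let $\Psi(g)$ be the Mathai--Quillen $(n-1)$-form on $TM\setminus0$. Both take values in the orientation bundle and depend locally on $g$. They satisfy
\begin{equation}\label{psi}
d\Psi(g)=\pi^*e(g),\qquad \int_{\partial B}X^*\Psi(g)=\int_Be(g)-\ind_xX,
\end{equation}
where $B$ is a small ball about $x$ and $X\neq0$ on $B\setminus x$; cf.\ \cite[\S2.1]{BH}. The closed form $\theta(\mu)$ is $d\log\det(\mu_{ab})$ in any parallel frame.\footnote{This is the form of \cite{BZ}, whose formulas are the ones used in \cite{B}. Read literally, (2.7)--(2.8) of \cite{B} give $-\frac12$ times it; the normalization used here is forced by (3). We also orient the vector field of a triangulation as Turaev does. The field $-\operatorname{grad}h$ of \cite{B} points the opposite way, which amounts to replacing $\Psi$ by $(-1)^n\Psi$.}

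Let $Z$ be a finite set containing the zeros of $X$. For $\mu$ parallel near $Z$, put
\begin{equation}\label{I}
I(X,g,\mu)=\frac12\int_{M\setminus Z}\theta(\mu)\wedge X^*\Psi(g).
\end{equation}

\begin{lemma}\label{lemI}\leavevmode

\textup{(a)} $I$ is unchanged by a homotopy of $X$ without zeros on $\supp\theta(\mu)$.

\textup{(b)} $I$ is unchanged if $g$ is altered inside an open set where $\mu$ is parallel.

\textup{(c)} Let the structures $\mu_s$ be parallel on a fixed neighborhood of $Z$, and put $u=\frac12\tr(\mu^{-1}\dot\mu)$. Then
$$\dot I=\sum_{x\in Z}u(x)\ind_xX-\int_Mu\,e(g).$$
\end{lemma}

\begin{proof}
For (a), apply Stokes' theorem on $[0,1]\times M$, noting that $\theta\wedge e(g)=0$ for degree reasons. Part (b) holds because $\theta=0$ on that set. For (c), we have $\dot\theta=2\,du$. Remove small balls about $Z$ on which $u$ is constant, integrate $du\wedge X^*\Psi$ by parts, and use \eqref{psi}.
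\end{proof}

An Euler structure $A\in E(M,m_0)$ is a homotopy class of vector fields without zeros on $M\setminus m_0$. By (a), $I(M,\rho,A,g,\mu):=I(X,g,\mu)$ does not depend on $X\in A$.

Now let $K$ be a smooth triangulation. Its cochain complex is $C(K;F)=\bigoplus_\sigma F_{\hat\sigma}$, where $\hat\sigma$ is the barycenter of $\sigma$. It has a scalar product given by $\mu$. The canonical isomorphism $\det C(K;F)\cong\det H(M;F)$ then gives a norm $\|\cdot\|_K$. The Whitney--Stiefel field $X_K$ is tangent to every simplex and is given there by a universal formula. It vanishes exactly at the barycenters, with index $(-1)^{\dim\sigma}$ at $\hat\sigma$ \cite{HT,Tu}.

Suppose $\chi(M)=0$. Every $A$ has a representative equal to $X_K$ outside a disc $D$ which contains $m_0$ and the barycenters, namely a regular neighborhood of a spray \cite{Tu}, \cite[\S1]{B}. The \emph{Farber--Turaev torsion} of $A$ is $\|\cdot\|_K$ for $\mu$ parallel on $D$.

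Call $F$ \emph{unimodular} if $\theta(\mu)=0$ for some $\mu$. We use the combinatorial invariance of torsion in two forms.

\medskip
\noindent(T1) If $\theta(\mu)=0$, then $\|\cdot\|_K$ does not depend on $K$ \cite[\S\S7--9]{Mi}, \cite[\S1]{M2}.

\noindent(T2) If $\chi(M)=0$, the Farber--Turaev torsion of $A$ depends on neither $K$ nor the spray \cite{Tu}, \cite[\S\S5--6]{FT}.
\medskip

We also use that a smooth triangulation of the boundary of a compact manifold extends to the manifold \cite[\S10]{Mk}.

\section{The variation of the Ray--Singer metric}

Write $\Str$ for the alternating sum of traces, $\LIM$ for the constant term as $t\to0$, and $\Pi$ for the orthogonal projection onto $\ker\Delta$.

Let $\Omega$ be a space of smooth forms with a fixed $L^2$ product, and let $d_s$ be a smooth family of differentials on it. Each $(\Omega,d_s)$ is assumed isometric either to a de Rham complex or to one of the locally identical complexes of Section 3. In particular the heat expansions hold uniformly in $s$. We write $d=d_0$.

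\begin{proposition}\label{var}
Suppose that the Betti numbers are constant. Let $z_s$ be a smooth family of cocycles forming a graded basis of the cohomology, with $z_0$ harmonic and orthonormal. Let $S$ be a continuous operator of degree zero from $\Omega$ to the $L^2$ domain of $d$, such that
$$\dot d=Sd-dS,\qquad \Pi(\dot z-Sz_0)=0.$$
If $S$ is a bundle endomorphism, or if $\Str(Se^{-t\Delta})$ converges as $t\to0$, then
$$\frac d{ds}\Big|_{s=0}\log\|z_s\|_{\RS}=\LIM\,\Str(Se^{-t\Delta}).$$
\end{proposition}

\begin{proof}
The nonharmonic part of $z_s$ is $O(s)$ and does not affect its Gram matrix to first order. Hence $\log\mathbb T_{met}(z_s)$ has derivative $\Str(S\Pi)$.

Let $N$ be the degree operator and $\kappa_s(t)=\frac12\Str(N(1-\Pi_s)e^{-t\Delta_s})$, so that
$$\log T_{an}^{-1}=-\frac{\partial}{\partial w}\Big|_{w=0}\frac1{\Gamma(w)}\int_0^\infty t^{w-1}\kappa_s(t)\,dt .$$
Put $f(t)=\Str(S(1-\Pi)e^{-t\Delta})$. The operator $\dot\Delta$ is $\dot dd^*+d^*\dot d$ plus its adjoint. On each eigenspace of $\Delta$, moving $d$ or $d^*$ around the supertrace changes the sign. Therefore
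\begin{align*}
\dot\kappa&=-t\Str\big(N(\dot dd^*+d^*\dot d)e^{-t\Delta}\big)=-t\Str(\dot dd^*e^{-t\Delta})\\
&=-t\Str(S\Delta e^{-t\Delta})=tf'(t).
\end{align*}
In particular $f'$ has an expansion in powers of $t$. So does $f$, since either hypothesis on $S$ excludes a term $\log t$. Integrating by parts, we find that $\log T_{an}^{-1}$ has derivative
$$\frac{\partial}{\partial w}\Big|_{w=0}\frac w{\Gamma(w)}\int_0^\infty t^{w-1}f(t)\,dt=\LIM f .$$
Adding the two derivatives gives the result.
\end{proof}

Suppose $g$ or $\mu$ varies. Write the $L^2$ product as $\langle U_s\,\cdot,U_s\,\cdot\rangle_0$, with $U_s$ a positive bundle automorphism. Taking $d_s=U_sdU_s^{-1}$, $z_s=U_sz_0$ and $S=\dot U$, we obtain
\begin{equation}\label{met}
\frac d{ds}\Big|_{s=0}\log\|\cdot\|_{\RS}=\LIM\,\Str(Se^{-t\Delta}),\qquad S=\tfrac12\big(\mu^{-1}\dot\mu+*^{-1}\dot*\big).
\end{equation}

\begin{lemma}\label{loc}\leavevmode

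\textup{(a)} If only $\mu$ varies, \eqref{met} equals $\int_Mu\,e(g)$, where $u=\frac12\tr(\mu^{-1}\dot\mu)$.

\textup{(b)} If only $g$ varies, and only inside a ball where $\mu$ is parallel, \eqref{met} vanishes.
\end{lemma}

\begin{proof}
For odd $n$ the heat expansion has no constant term, so let $n$ be even.

(a) Let $b(x)\in\operatorname{End}F_x$ be the constant term of $e^{-t\Delta}(x,x)$, with the supertrace taken over $\Lambda T^*_xM$ only. Use a parallel frame of $F$ which is orthonormal at $x$, and coordinates with $g_{ij}(x)=\delta_{ij}$ and $\partial g_{ij}(x)=0$. By \cite{G}, the entries of $b(x)$ are universal polynomials in the independent variables
$$\partial^\beta g_{ij}(x)\quad(|\beta|\ge2),\qquad\partial^\beta\mu_{ab}(x)\quad(|\beta|\ge1),$$
and each monomial has $\sum|\beta|=n$.

We count coordinate indices in a monomial, including those in the $\beta$'s. Invariance under $x_i\mapsto-x_i$ shows that each index $i$ occurs an even number of times. Setting all variables containing $i$ equal to zero describes a product with a line. On such a product the odd involution $dx_i\wedge{}+\iota_{\partial_i}$ commutes with $\Delta$, so $b=0$. Hence each $i$ occurs at least twice, and a monomial has at least $2n=\sum2|\beta|$ indices.

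A variable $\partial^\beta g_{ij}$ carries $|\beta|+2\le2|\beta|$ indices, whereas $\partial^\beta\mu_{ab}$ carries $|\beta|<2|\beta|$. Thus no derivative of $\mu$ occurs, and $b$ is the same as for constant $\mu$. In that case Patodi's theorem \cite{P} states that $b\,d\mathrm{vol}=e(g)\cdot\mathrm{Id}$.

(b) Orient the ball. There $*$ preserves parity and commutes with $\Delta$, hence with the local heat coefficients. Differentiating $*^2=\pm1$ shows that $*$ anticommutes with $S$. So the local supertrace equals its own negative.
\end{proof}

\begin{proposition}\label{anom}
For $X$ and $Z$ as in Section 1, and $\mu$ parallel near $Z$, the norm
$$e^{I(X,g,\mu)}\,\|\cdot\|_{\RS}\otimes\bigotimes_{x\in Z}(\det\mu_x)^{-\ind_xX}$$
depends on neither $g$ nor $\mu$.
\end{proposition}

\begin{proof}
Join two structures $\mu$ by a segment. The logarithm of the norm $\det\mu_x$ has derivative $u(x)$, so by Lemmas \ref{lemI}(c) and \ref{loc}(a) the derivatives of the three factors cancel.

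By a partition of unity, any two metrics $g$ are joined by finitely many segments, each supported in a small ball. For each segment we may now take $\mu$ parallel on that ball as well as near $Z$. Lemmas \ref{lemI}(b) and \ref{loc}(b) then apply.
\end{proof}

\section{The doubling formula}

For $\mu$ parallel near the barycenters of $K$, define
\begin{equation}\label{R}
R(M,F,K)=\log\frac{\|\cdot\|_{\RS}}{\|\cdot\|_K}+I(X_K,g,\mu).
\end{equation}
When $\mu$ varies, $\log\|\cdot\|_K$ has derivative $\sum_\sigma(-1)^{\dim\sigma}u(\hat\sigma)$. So Proposition \ref{anom}, applied to $X_K$, shows that $R$ depends on neither $g$ nor $\mu$. It is additive under disjoint unions and under direct sums of flat bundles.

\begin{proposition}\label{double}
Let a closed hypersurface $Y$ divide $M$ into compact pieces $M_1,M_2$ which are subcomplexes of $K$. Give the doubles $DM_i$ the doubled bundles and triangulations. Then
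$$2R(M)=R(DM_1)+R(DM_2).$$
\end{proposition}

\begin{proof}
Choose $g$ and $\mu$ to be products on a thin collar $Y\times(-1,1)$.

\medskip\noindent\emph{Step 1: rotating the gluing.}
Let $\hat M$ be the disjoint union of two copies $M_i^-,M_i^+$ of each $M_i$. Parametrize the collars of the $M_i^-$ by $Y\times(-1,0]$, and those of the $M_i^+$ by $Y\times[0,1)$. On these half collars a form $\omega$ on $\hat M$ gives forms
$$\omega^\pm=(\omega|_{M_1^\pm},\omega|_{M_2^\pm})$$
with coefficients in $F\oplus F$. Put $J(a,b)=(-b,a)$.

For an angle $\varphi$, let $\Omega_\varphi$ be the complex of smooth forms on $\hat M$ for which $e^{\varphi J}\omega^-$ and $\omega^+$ together make a smooth form on $Y\times(-1,1)$. The complex $\Omega_0$ is the de Rham complex of $DM_1\sqcup DM_2$. After a change of sign on $M_1^+$, the complex $\Omega_{\pi/2}$ is that of $M\sqcup M$. Every $\Omega_\varphi$ is isometric to $\Omega_0$ over the interior of $\hat M$, and also over the collar. Patching parametrices over these two sets gives $\Omega_\varphi$ the usual Hodge theory and heat kernel asymptotics.

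Likewise, let $C_\varphi$ consist of the cochains on $\hat M$ with $c^+=e^{\varphi J}c^-$ on $Y$. Forgetting $c^+|_Y$ identifies all $C_\varphi$ with one graded Euclidean space $C$. The entries of the differential $\partial_\varphi$ are trigonometric polynomials in $\varphi$. Let $P$ be integration over the simplices which index $C$.

The chain map $P:\Omega_\varphi\to C_\varphi$ is a quasi-isomorphism. Indeed, restriction to $M_1^-\sqcup M_2^-$ is onto for both complexes, with kernels independent of $\varphi$. So the five lemma reduces the claim to de Rham's theorem for $\varphi=0$ and for the $M_i^-$.

We may therefore compare the two norms on the determinant of cohomology:
$$r(\varphi)=\log\big(\|\cdot\|_{\RS}/\|\cdot\|_{C_\varphi}\big).$$
The term $I$ in \eqref{R} is the same sum of four integrals for $DM_1\sqcup DM_2$ and for $M\sqcup M$. It remains to prove that $r(0)=r(\pi/2)$.

\medskip\noindent\emph{Step 2: continuity.}
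Let $\psi$ be a cutoff function of the collar coordinate on $Y\times[0,1)$, equal to $1$ near $Y$. Let $j$ act as $\psi J$ on the collars of the $M_i^+$, and as zero elsewhere. Fix $\varphi$. Then $e^{sj}:\Omega_\varphi\to\Omega_{\varphi+s}$ is an isometry. On the fixed space $\Omega=\Omega_\varphi$ we obtain
$$d_s=e^{-sj}de^{sj},\qquad P_s=Pe^{sj},\qquad \dot d=d\psi\wedge J,\qquad\dot P=Pj .$$

Choose $a>0$ outside the spectrum of $\Delta$. For small $s$, the eigenforms with eigenvalue below $a$ span a continuous family of finite dimensional complexes. The Ray--Singer metric is the norm induced by this complex, times the regularized contribution of the other eigenvalues, which is continuous. On this complex $P_s$ is a quasi-isomorphism, and the torsion of its acyclic mapping cone is continuous in $s$. Hence $r$ is continuous.

The ranks of $\partial_\varphi$ are constant outside a finite subset of $[0,\pi/2]$. It suffices to show that $r'(\varphi)=0$ outside that subset.

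\medskip\noindent\emph{Step 3: the operator $S$.}
We use Dupont's form of the de Rham theorem \cite[Chapter 2]{D}. On an ordered simplex, let $W$ be the Whitney map from cochains to forms. There is an operator $h$ of degree $-1$ on smooth forms, bounded in the supremum norm, such that
\begin{equation}\label{dup}
PW=1,\qquad dh+hd=1-WP,\qquad Ph=0 .
\end{equation}
(The last condition can always be arranged by replacing $h$ with $(1-WP)h$.) The chain map $W$ and the operator $h$ commute with restriction to faces.

Order the vertices of $K$, trivialize $F$ over each simplex by parallel transport, and apply $W$ and $h$ simplex by simplex on $\hat M$. They commute with the constant matrix $e^{\varphi J}$. So \eqref{dup} holds for $C_\varphi$ and the piecewise smooth forms whose pullbacks to $Y$ satisfy the matching condition. By Stokes' theorem these forms lie in the $L^2$ domain of $d$.

Let $z_s$ be a smooth family of orthonormal harmonic bases, and put $y_s=P_sz_s$. Since the ranks are constant, a smooth family of graded automorphisms of $C$, starting at the identity, carries $(\partial_\varphi,y_0)$ to $(\partial_{\varphi+s},y_s)$. Its derivative $S_C$ satisfies
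$$\dot\partial=S_C\partial-\partial S_C,\qquad\dot y=S_Cy_0,\qquad\frac d{ds}\Big|_{s=0}\log\|y_s\|_{C_{\varphi+s}}=\Str S_C .$$
Define
$$S=W(S_CP-\dot P)-h\dot d .$$
Differentiating $P_sd_s=\partial_{\varphi+s}P_s$ and $d_s^2=0$, and using \eqref{dup}, we get
\begin{align*}
Sd-dS&=W(\dot\partial P+\partial\dot P-\dot Pd)+(dh+hd)\dot d\\
&=WP\dot d+(1-WP)\dot d=\dot d .
\end{align*}
It follows that the forms $v=\dot z-Sz_0$ are closed. Also $Pv=\dot y-S_Cy_0=0$, so $v=dhv$ and $\Pi v=0$. By Proposition \ref{var}, we will have $r'(\varphi)=0$ once we show that $\Str(Se^{-t\Delta})\to\Str S_C$ as $t\to0$.

\medskip\noindent\emph{Step 4: the limit.}
We have
$$\Str(Se^{-t\Delta})=\Str(S_CPe^{-t\Delta}W)-\Str(Pje^{-t\Delta}W)-\Str(h\dot de^{-t\Delta}).$$
Recall that the operators $e^{-t\Delta}$, $t\le1$, are uniformly bounded in the supremum norm and form an approximate identity.

The first term tends to $\Str S_C$. Indeed, let $x$ be an interior point of a simplex $\sigma$. All top simplices containing $x$ contain $\sigma$, so the component of $Wc$ tangent to $\sigma$ is continuous at $x$. That component of $e^{-t\Delta}Wc$ therefore converges at $x$. Dominated convergence gives $Pe^{-t\Delta}W\to PW=1$.

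The second term tends to zero. Since $j=0$ on the $M_i^-$, only the diagonal entries at simplices $\sigma\subset M_i^+$ with $\sigma\not\subset Y$ contribute. If $c$ is concentrated on such a $\sigma$, then $Wc$ is supported in $M_i^+$. But $J$ exchanges the sheets. Over the interior of $\sigma$, the form $je^{-t\Delta}Wc$ thus involves only values of $e^{-t\Delta}Wc$ in the interior of the other piece $M_{3-i}^+$. These values tend boundedly to zero.

The third term tends to zero too. The form $\dot d\omega$ vanishes on the $M_i^-$. On $M_i^+$ it depends only on the values of $\omega$ on the copy of $\supp d\psi$ in $M_{3-i}^+$. Since $h$ acts simplex by simplex, the same is true of $h\dot d\omega$. So the trace involves only the heat kernel between $M_i^+$ and a compact subset of the interior of $M_{3-i}^+$. There the kernel is $O(t^\infty)$, and $h\dot d$ is bounded in the supremum norm.
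\end{proof}

\section{Proof of the Main Theorem}

\noindent\emph{Proof of} (2). The hypothesis says that $\theta(\mu)=0$, so \eqref{I} vanishes.

\medskip\noindent\emph{Proof of} (3). Apply Proposition \ref{anom} to $X\in A$ and $Z=\{m_0\}$. By the Poincar\'e--Hopf theorem, $\ind_{m_0}X=\chi(M)$.

\medskip\noindent\emph{Proof of} (1). For odd $n$ we have $\chi(M)=0$, and \eqref{met} vanishes for all variations. Hence (1) follows from (3).

\medskip\noindent\emph{Proof of} (4). Let $D$ be a disc associated with $A$ and $K$ as in Section 1, and take $\mu$ parallel on $D$. Then $I(M,\rho,A,g,\mu)=I(X_K,g,\mu)$, and $\|\cdot\|_K$ is the Farber--Turaev torsion. So $R(M,F,K)$ is the logarithm of the quotient of the two norms in (4), and we must show that it is zero. By (3) and (T2), it does not depend on $K$.

In (a) and (b) below, we consider arbitrary closed $n$-manifolds with unimodular bundles of a fixed rank. By (T1), $R$ does not depend on the triangulation for these either. So Proposition \ref{double} applies to every decomposition along a hypersurface.

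\medskip
(a) \emph{Products of spheres.} For $0\le k\le n$, let $r_k=R(S^k\times S^{n-k})$ with the trivial bundle. Put $r_{-1}=r_{n+1}=0$ and $S^{-1}=\emptyset$. The decomposition
$$S^n=(S^{k-1}\times D^{n+1-k})\cup(D^k\times S^{n-k})$$
gives
\begin{equation}\label{sph}
2R(S^n)=r_{k-1}+r_k,\qquad0\le k\le n+1 .
\end{equation}
For odd $n$, the alternating sum of these $n+2$ equations reads $2R(S^n)=0$.

For even $n$ we compute $R(S^n)$ directly, in rank one with constant $\mu$. Hodge duality gives $T_{an}=1$. The integral generators of $H^0$ and $H^n$ have $L^2$ norms $\mathrm{Vol}^{1/2}$ and $\mathrm{Vol}^{-1/2}$, so their product has Ray--Singer norm $1$. It also has combinatorial norm $1$, because the integral cohomology is torsion free. Thus $R(S^n)=0$ again.

In both cases \eqref{sph} now gives $r_k=0$ for all $k$.

\medskip
(b) \emph{Unimodular bundles.} Pull $F$ back to $M\times[0,1]$. Choose there a Morse function with distinct critical values, whose top level is the boundary $M\sqcup M$. The regular levels on the two sides of a critical point of index $k$ are
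$$Q\cup(S^{k-1}\times D^{n+1-k})\qquad\text{and}\qquad Q\cup(D^k\times S^{n-k}).$$
The bundle is the same on the two copies of $Q$. It is trivial on the other two pieces, because it extends over the handle. By Proposition \ref{double}, the two values of $2R$ are $R(DQ)+r_{k-1}$ and $R(DQ)+r_k$. These are equal by (a). The levels below the minimum are empty, so $2R(M,F)=0$.

\medskip
(c) \emph{Line bundles from the circle.} Return to $M$ connected with $\chi(M)=0$. Let $L$ be the pullback of a flat line bundle by a smooth map $M\to S^1$. Cut $S^1$ into two arcs at regular values, and let $M_1,M_2$ be their preimages. Since $R(M,L,K)$ does not depend on $K$, we may assume that these are subcomplexes. The flat bundle $L$ is trivial on each $M_i$, hence on each double. By (b) and Proposition \ref{double}, $R(M,L,K)=0$.

\medskip
(d) \emph{The general case.} The class $\log|\det\rho|\in H^1(M;\R)$ is a real combination $\sum c_i[f_i]$ of integral classes, represented by smooth maps $f_i:M\to S^1$. Let $L_i$ be the pullback by $f_i$ of the line bundle with holonomy $e^{-c_i}$. Then $F\oplus\bigoplus_iL_i$ is unimodular. By additivity, (b) and (c),
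$$R(M,F,K)=R\Big(M,F\oplus\bigoplus_iL_i,K\Big)-\sum_iR(M,L_i,K)=0 .$$
This proves (4). \qed

\end{document}
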